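# Dynamics of dipolar polarons at all times, up to the collapse of the condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the Ramsey contrast of a mobile impurity weakly coupled to a three-dimensional dipolar Bose-Einstein condensate, without using a variational ansatz. For the Fröhlich Hamiltonian we prove that the contrast equals the known coherent-state expression times an explicit factor, which accounts for the growth of the radial mass. The relative error is small uniformly in time and in the dipolar strength, including the collapse threshold. At the threshold the contrast decays as $t^{-\alpha}\ln t$, where $\alpha$ is the exponent of an immobile impurity. For equal masses this is three times the variational exponent. We also obtain the residue, the effective masses, and the scaling function that describes slow polaron formation near the collapse.

## 1 Introduction

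Ramsey interferometry resolves in real time how an impurity in a quantum gas becomes a polaron [1,2]. For Bose gases the signal is often calculated with coherent states [3] or master equations [4]. In a dipolar condensate the dressing of the impurity depends on direction, and its static properties are known from perturbation theory [5,6].

Volosniev, Bighin, Santos and Peña Ardila [7] derived the coherent-state contrast of the dipolar polaron. They found that the polaron forms slowly when the dipolar strength $\epsilon_{dd}$ approaches the collapse value 1. They also found that the integrals for the residue and the radial mass diverge logarithmically there. Since their ansatz is accurate to second order in the interaction, these divergences leave the behavior near the collapse undetermined, however weak the coupling.

Earlier work suggests what to expect. Renormalization-group treatments of Bose polarons use a scale-dependent impurity mass, in and out of equilibrium [8,9]. Closest to our problem, Caracanhas and Pereira [10] predicted from one-loop equations that an impurity in a two-dimensional vortex lattice acquires a logarithmically divergent mass and then undergoes an orthogonality catastrophe. These treatments have no error bounds. Polzer [11] has recently proved that the residue lies between its coherent-state and immobile-impurity values. His results are static, and they assume isotropy and complete monotonicity, which fail here.

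In this work we calculate the real-time contrast with a relative error that is controlled for all times and all $\epsilon_{dd}\le1$. Section 2 defines the model, Sec. 3 introduces the running mass, and Sec. 4 gives the results. The appendices contain the proofs. They build on Pizzo's method of decreasing infrared cutoffs [12] and on complex dilation [13], which have been combined before to study resonances [14,15]. The additional ingredients are an anisotropic dilation and estimates that improve as the polaron becomes heavier. These make the errors summable over infinitely many scales.

## 2 System

An impurity of mass $M$ is immersed in a uniform zero-temperature condensate of density $n$ and atomic mass $m$. The boson-boson ($j=1$) and boson-impurity ($j=2$) potentials are $V_{1j}(\mathbf k)=g_{1j}+g^d_{1j}(3u^2-1)$, where $u=k_z/k$ and $g_{11}=4\pi\hbar^2a_{11}/m$. We write
$$\delta=1-\epsilon_{dd}=1-g^d_{11}/g_{11}\in[0,1],\qquad r_0=m/M .$$
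The units of time, energy and wave number are $t_n=m/(8\pi\hbar na_{11})$, $\hbar/t_n$ and $\sqrt{16\pi na_{11}}$.

At total momentum $p$, and without the mean-field shift, the Fröhlich Hamiltonian of Ref. [7] is
$$H(p)=r_0(p-P_B)^2+\int d^3k\,\big[\omega_kb_k^\dagger b_k+g_k(b_k+b_k^\dagger)\big],\tag{1}$$
where $P_B$ is the phonon momentum and
$$\omega_k^2=k^4+\delta k_\perp^2+(3-2\delta)k_z^2,\qquad g_k=v(u)\Big(\frac{\sqrt3\,k^2}{2\pi\omega_k}\Big)^{1/2}e^{-k^2/2\Lambda^2},$$
$$v(u)=\Big(\frac{16na_{11}^3}{3\pi}\Big)^{1/4}\frac{V_{12}(\mathbf k)}{g_{11}} .$$
The ultraviolet cutoff $\Lambda$ is fixed. The overall coupling and the coupling to the soft radial modes are
$$\lambda=\max_u v(u)^2,\qquad \alpha=v(0)^2=4\sqrt{\frac{na_{11}^3}{3\pi}}\Big(\frac{g_{12}-g_{12}^d}{g_{11}}\Big)^2 .\tag{2}$$

Let $E(p)=\inf\operatorname{spec}H(p)$ and $E=E(0)$. The contrast after a quench from the phonon vacuum is $S(t)=\langle0|e^{-iH(0)t}|0\rangle$. The coherent-state approximation to it is $e^{-iE_{\rm coh}t}W(t)$, with $E_{\rm coh}=-\int d^3k\,g_k^2/\Omega^0_k$ and
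$$W(t)=\exp\Big[-\int d^3k\,g_k^2\,\frac{1-e^{-i\Omega_k^0t}}{(\Omega^0_k)^2}\Big],\qquad\Omega_k^0=\omega_k+r_0k^2 .\tag{3}$$
This is the expression evaluated in Ref. [7] for $M=m$ and $\Lambda\to\infty$.

## 3 Running mass

This section defines and motivates the functions that enter the results.

For $\delta\ll\omega\ll1$ we may put $k_\perp^2=\omega\cos\chi$ and $\sqrt3k_z=\omega\sin\chi$. Then
$$g_k^2\,d^3k\simeq\tfrac12\alpha\,\omega\cos\chi\,d\omega\,d\chi,\qquad|\chi|<\pi/2 .\tag{4}$$
Suppose the recoil energy is $rk_\perp^2$. In second order, a unit interval of $\ln\omega$ then lowers the logarithm of the residue by $\alpha\gamma(r)$ and raises $1/r$ by $-\alpha\gamma'(r)$, where
$$\gamma(r)=\int_0^{\pi/2}\frac{\cos\chi\,d\chi}{(1+r\cos\chi)^2},\qquad\gamma(0)=1,\quad\gamma'(0)=-\frac\pi2,\quad\gamma(1)=\frac13 .\tag{5}$$
Equation (3) keeps $r=r_0$ at all frequencies. A soft phonon, however, recoils against an impurity that already carries the harder ones. We therefore define
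$$\frac{d}{dx}\frac1{r(x)}=-\gamma'(r(x)),\quad r(0)=r_0,\qquad \ell(t)=\ln\frac{1+t}{1+\delta t},\tag{6}$$
$$\mathcal K(x)=\exp\Big\{-\int_0^x\big[\gamma(r(x'))-\gamma(r_0)\big]dx'\Big\}.\tag{7}$$
For small $x$, $\ln\mathcal K\simeq-\frac12r_0^2\gamma'(r_0)^2x^2$. For large $x$, $1/r\sim\pi x/2$. Since $d\ln r/dx=r\gamma'$ and $1-\gamma+r\gamma'=O(r^2)$, we have as $x\to\infty$
$$e^{-\gamma(r_0)x}\mathcal K(x)\sim A\,xe^{-x},\qquad A=\frac{\pi r_0}2\exp\int_0^{r_0}\frac{1-\gamma+r\gamma'}{r^2|\gamma'|}\,dr .\tag{8}$$

## 4 Results

Fix $r_0>0$ and $\Lambda$. There is a $\lambda_0>0$ such that the statements below hold for all $\lambda\le\lambda_0$. The number $\lambda_0$ and the constants in the $O(\cdot)$ terms depend only on $r_0$ and $\Lambda$. **They do not depend on $t$ or $\delta$.** We abbreviate
$$\mu(t)=\min\{1,\lambda+\alpha\ell(t)\}.$$

### 4.1 Steady state

The energy is $E=E_{\rm coh}+O(\lambda^2)$. For $\delta>0$, the residue $Z=\lim_{t\to\infty}e^{iEt}S(t)$ exists, and
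$$E(p)-E=\frac m{m_\perp}p_\perp^2+\frac m{m_z}p_z^2+o(p^2).$$
With $x=\alpha\ln(1/\delta)$,
$$Z=W(\infty)\,\mathcal K(x)\,[1+O(\lambda\mu(\infty))],\tag{9}$$
$$\frac m{m_\perp}=r(x)\big[1+O\big(\lambda\sqrt{r(x)}\big)\big],\qquad m_z=M[1+O(\lambda)] .\tag{10}$$
For fixed $\alpha>0$ and $\delta\to0$ it follows that
$$m_\perp\sim\frac\pi2\,\alpha m\ln\frac1\delta,\qquad Z=A\alpha\,\delta^{\alpha}\ln\frac1\delta\;[1+O(\lambda)+o(1)] .\tag{11}$$

### 4.2 Ramsey contrast

The main result is that, for all $t\ge0$ and $0\le\delta\le1$,
$$\boxed{\,S(t)=e^{-iEt}\,W(t)\,\mathcal K\big(\alpha\ell(t)\big)\,\big[1+O(\lambda\mu(t))\big].}\tag{12}$$
The relative error is $O(\lambda^2)$ while $\ell$ is bounded, and it never exceeds $O(\lambda)$. The estimate holds pointwise in time and includes the phase.

Equation (12) gives the range of validity of the ansatz. With the exact energy in the phase, the ansatz is accurate when $\alpha\ell\ll1$. When $\alpha\ell$ is of order one, it misses a factor that does not tend to 1 as $\lambda\to0$.

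### 4.3 Dynamics at the collapse

We have $\ln W=-\alpha\gamma(r_0)\ell+O(\lambda)$, see App. D. For $\delta=0$, $\alpha>0$ and $t\to\infty$, Eqs. (8) and (12) therefore give
$$S(t)=A\alpha\,e^{-iEt}\;t^{-\alpha}\ln t\;[1+O(\lambda)+o(1)] .\tag{13}$$
Neither the exponent nor the power of the logarithm depends on $M$. The ansatz predicts $t^{-\alpha\gamma(r_0)}$ and $Z\propto\delta^{\alpha\gamma(r_0)}$, so for equal masses its exponent is $\alpha/3$.

### 4.4 Slowdown near the collapse

Let $\alpha>0$, and take $\delta\to0$ at fixed $T=\delta t>0$. Then
$$\ln\frac{e^{iEt}S(t)}Z=\alpha F(T)+O\Big(\frac{\lambda^2}{(1+T)^2}\Big)+o(1),\tag{14}$$
$$F(T)=\int_0^\infty\frac{\nu-\frac12\arctan2\nu}{\nu^2}\,e^{-i\nu T}d\nu .$$
This scaling function is also independent of $M$. For large $T$, $F\simeq-4/(3T^2)$. Thus the relaxation law in Eq. (9) of Ref. [7] survives to leading order, provided the residue in it is replaced by that of Eq. (11).

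### 4.5 Summary and Outlook

We obtained the contrast of the weakly coupled dipolar Fröhlich polaron for all times, throughout the stable range and at its boundary. Close to the collapse the growing radial mass suppresses recoil, as proposed for vortex lattices in Ref. [10], and this changes the decay law.

The results concern the Hamiltonian (1) at fixed $\Lambda$, and we have not evaluated $\lambda_0$. For $na_{11}^3=5\times10^{-5}$ and $g_{12}-g_{12}^d=g_{11}$, Eq. (2) gives $\alpha\approx0.009$. Dilute atomic gases thus have $\alpha\ell\ll1$. For them Eq. (12) supplies the leading logarithmic correction to the ansatz, while the regime (13) is out of reach. Interactions between phonons, which matter near the collapse of a real gas, remain to be included.

## A Complex dilation

Below, $C$ and $c'$ denote positive constants independent of $\lambda$, $\delta$, $t$ and the infrared cutoff. The vacuum vector is $\Phi_0$. The bracket $(f,g)$ is the Fock-space product *without* complex conjugation, and $\|\cdot\|$ is the usual norm. We use standard perturbation theory of isolated eigenvalues and sectorial operators [16].

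**1. Rotated Hamiltonian.** For real $\sigma$, the map $(k_\perp,k_z)\to(e^{\sigma/2}k_\perp,e^\sigma k_z)$ acts unitarily and fixes $\Phi_0$. Continue the transformed $H(0)$ to $\sigma=-i\vartheta$ and multiply by $e^{i\vartheta}$. The result is $L(0)$, where
$$L(p)=Q_\infty(p-P_B)+\int d^3k\,\big[\tilde\omega_kb_k^\dagger b_k+\tilde g_k(b_k+b_k^\dagger)\big].\tag{A.1}$$
Here $Q_\infty(p)=r_0(p_\perp^2+e^{-i\vartheta}p_z^2)$. With $\tilde k^2=k_\perp^2+e^{-i\vartheta}k_z^2$,
$$\tilde\omega^2=\tilde k^4+e^{i\vartheta}\delta k_\perp^2+(3-2\delta)k_z^2,\qquad\tilde g^2=\frac{\sqrt3\,\tilde v^2\tilde k^2}{2\pi\tilde\omega}\exp(-e^{-i\vartheta}\tilde k^2/\Lambda^2),$$
and $\tilde v$ is $v$ at $u^2=e^{-i\vartheta}k_z^2/\tilde k^2$. The operator $L(p)$ is symmetric with respect to $(\cdot,\cdot)$, also for complex $p$.

For $0\le\vartheta\le\pi/6$, the three terms of $\tilde\omega^2$ have arguments in $[-2\vartheta,\vartheta]$. Hence
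$$-\vartheta\le\arg\tilde\omega\le\frac\vartheta2,\qquad\frac\omega2\le\operatorname{Re}\tilde\omega\le|\tilde\omega|\le\omega,\qquad|\tilde g|^2\le C\lambda\frac{k^2}\omega e^{-k^2/2\Lambda^2}.\tag{A.2}$$
The interaction is infinitesimally bounded by the phonon energy. The dilated operators therefore form an analytic sectorial family on a fixed domain. Their vacuum amplitudes in imaginary time are constant for real $\sigma$, and hence for complex $\sigma$. Continuation in time gives
$$\langle0|e^{-\tau e^{i\vartheta}H(0)}|0\rangle=(\Phi_0,e^{-\tau L(0)}\Phi_0),\qquad-\vartheta\le\arg\tau\le\pi/3 .\tag{A.3}$$
We use $\vartheta=0$ and $\vartheta=\pi/6$. In the second case, $\tau=e^{i\pi/3}t$ gives $S(t)$.

**2. Shell integrals.** For $\kappa=e^{-s}$ define
$$\langle f\rangle=\kappa\int d^3k\,\tilde g^2f\,\delta_{\rm D}(\omega-\kappa),\qquad a=\frac1\kappa\int d^3k\,|\tilde g|^2\delta_{\rm D}(\omega-\kappa),$$
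where $\delta_{\rm D}$ is the Dirac function. Thus $|\langle f\rangle|\le a\kappa^2\sup|f|$. Put $\ell_\kappa=\ell(1/\kappa)$ and
$$\alpha_\kappa=\alpha\,\partial_s\ell_\kappa=\frac{\alpha\kappa(1-\delta)}{(\delta+\kappa)(1+\kappa)},\qquad\beta=\min\Big(\kappa,\frac1\kappa\Big)+\min\Big(\frac\kappa\delta,\frac\delta\kappa\Big).$$
The last term is zero if $\delta=0$, and $\int\beta\,ds\le4$. We claim that
$$a\le C\lambda\min(1,\kappa^2/\delta^2)\,e^{-c'\kappa},\qquad a\le C(\alpha_\kappa+\lambda\beta),\tag{A.4}$$
$$\big\langle(\tilde\omega+rk_\perp^2+r'k_z^2)^{-2}\big\rangle=\alpha_\kappa\gamma(r)+O(\lambda\beta).\tag{A.5}$$
In (A.5), $r$ and $r'$ are complex and lie within $1/8$ of $[0,r_0]$ and of $e^{-i\vartheta}r_0$, respectively. By Cauchy's estimate, (A.5) may be differentiated with respect to them.

On the shell, $\partial\omega/\partial k\ge\kappa/k$ and $k^2\le\min\{\kappa,2\kappa^2/(\delta+u^2)\}$. Therefore
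$$a\le C\lambda\kappa^{-1/2}e^{-c'\kappa}\int du\,\min\{1,[\kappa/(\delta+u^2)]^{5/2}\},$$
which gives the first bound. That bound implies the other two claims unless $\delta<\kappa<1$.

In this remaining range, put $k_\perp^2=\kappa Y$ and $k_z=\kappa y$. Up to errors $O(\beta)$, also in first derivatives, the shell is the half ellipse $Y^2+3y^2=1$. On it,
$$\tilde\omega/\kappa=1+O(\beta),\qquad\tilde v^2\tilde k^2/\kappa=\alpha Y+O(\lambda\kappa),$$
and the Gaussian is $1+O(\kappa)$. Since $\alpha_\kappa=\alpha+O(\alpha\beta)$, the substitution used in (4) proves both claims. It also proves (A.5) with absolute values inside the integrals on both sides.

## B Resolvent at all scales

**1. Statement.** Let $\rho=\rho(\kappa)=r(\alpha\ell_\kappa)$. For $p\in\mathbb C^3$ set
$$Q_\kappa(p)=\rho p_\perp^2+e^{-i\vartheta}r_0p_z^2,\qquad|p|_\kappa^2=\rho|p_\perp|^2+r_0|p_z|^2 .$$
Equation (6) implies $0\le d\ln\rho/d\ln\kappa\le C\lambda$ and $\rho\ge c'\min(1,\kappa)$. On the shell, $k^2\le\kappa$ and $|k_z|\le\kappa$. For such $k$, and for all $p$, we obtain
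$$|k|_\kappa^2\le\min(r_0,C\rho)\,\kappa,\qquad\operatorname{Re}Q_\kappa(p)\ge\tfrac12|\operatorname{Re}p|_\kappa^2-4|\operatorname{Im}p|_\kappa^2 .\tag{B.1}$$

Let $L_\kappa(p)$ be (A.1) on the Fock space of the modes with $\omega>\kappa$. At $\kappa=\infty$ it has the eigenvalue $Q_\infty(p)$. We follow this eigenvalue $E_\kappa(p)$ and its eigenvector $\psi_p$, normalized by $(\psi_p,\psi_p)=1$, as $\kappa$ decreases. Write
$$E_\kappa=E_\kappa(0),\qquad Z_\kappa=(\Phi_0,\psi_0)^2,\qquad G_\kappa(p,z)=[L_\kappa(p)-E_\kappa+z]^{-1}.$$

Let $\Sigma$ be the complement of the wedge $-\pi/4<\arg(-z)<\pi/8$. We choose first a small absolute constant $c$, then a large $K$, and finally $\lambda_0$. Put $B=20/c^4$, $\varepsilon=\lambda^{1/4}$ and $\mathcal B_\kappa=\{|p|_\kappa^2\le c^2\kappa\}$. We shall prove the following for every $\kappa>0$.

- **(R1)** If $z\in\Sigma$, $|z|\ge c^3\kappa$ and $|\operatorname{Im}p|^2_{\max(\kappa,|z|)}\le c|z|$, then $\|G_\kappa\|\le B/|z|$.
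- **(R2)** If $p\in\mathcal B_\kappa$ and $|z|\le\kappa/4$, then
$$G_\kappa=\frac{\psi_p\psi_p^{\mathsf T}}{z+E_\kappa(p)-E_\kappa}+G_\kappa^\perp,$$
where $G_\kappa^\perp$ is analytic, $\|G_\kappa^\perp\|\le B/\kappa$ and $|E_\kappa(p)-E_\kappa|\le2c^2\kappa$.
- **(R3)** If $p\notin\mathcal B_\kappa$, $|\operatorname{Im}p|_\kappa^2\le c^3\kappa$ and $|z|\le c^3\kappa$, then $\|G_\kappa\|\le B/\kappa$.
- **(H)** For $p\in\mathcal B_\kappa$ and $\kappa'\ge\kappa$,
$$|E_\kappa(p)-E_\kappa-Q_\kappa(p)|\le\varepsilon|p|_\kappa^2,\qquad\|\psi_p-\psi_0\|\le\varepsilon,\qquad\|\psi_0\|\le2,$$
$$|E_\kappa-E_{\kappa'}|\le\varepsilon\kappa',\qquad\tfrac12\le|Z_\kappa/Z_{K\kappa}|\le2 .$$

**2. Comparison with a free polaron.** Fix a scale $\nu\ge\kappa$. For a finite, possibly empty, family of phonons $k_i$, write
$$p'=p-\sum k_i,\qquad z'=z+\sum\tilde\omega_{k_i},\qquad h=\sum\omega_{k_i},\qquad D=Q_\nu(p')+z' .$$
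Call $(p,z)$ *$\nu$-regular* if $|z|\le4\nu$, $|\operatorname{Im}p|_\nu^2\le\nu$, and $|D|\ge c^4\nu$ for every family with all $\omega_{k_i}\ge\kappa$. By (A.2) and (B.1), regularity implies
$$|D|\ge c'(\nu+h+|p'|_\nu^2).\tag{B.2}$$
Let $\kappa'=K\nu$, let $\psi'$ be $\psi_0$ at cutoff $\kappa'$, and call the modes with $\kappa<\omega\le\kappa'$ *soft*.

*Lemma.* Assume (R1)–(R3) and (H) at $\kappa'$, and $|E_\kappa-E_{\kappa'}|\le\varepsilon\kappa'$. At a $\nu$-regular point,
$$\|G_\kappa(p,z)-\psi'\psi'^{\mathsf T}\otimes D^{-1}\|\le1/\nu,\tag{B.3}$$
where $D$ acts on the soft phonons.

*Proof.* Write $L_\kappa(p)-E_\kappa+z=G_0^{-1}+V$, where $V$ is the soft interaction plus $E_{\kappa'}-E_\kappa$. On each soft configuration, $G_0=G_{\kappa'}(p',z')$. There are three cases.

(i) Suppose $|z'|\ge c^3\kappa'$. For large $K$, $\operatorname{Re}z'>0$ and $|z'|$ is comparable to $\nu+h$. With $\nu'=\max(\kappa',|z'|)$, the slow variation of $\rho$ gives $|\operatorname{Im}p|_{\nu'}^2\le\sqrt{\nu\nu'}\le c|z'|$. Hence (R1) applies.

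(ii) Suppose $|z'|<c^3\kappa'$ and $p'\notin\mathcal B_{\kappa'}$. Then $h\le C\kappa'$ and (R3) applies.

In both cases $G_0$ and $D^{-1}$ are $O(1/\kappa')$.

(iii) Otherwise $h\le C\kappa'$ and (R2) applies. By (H) and (B.2), the denominator of the pole term is $D[1+O(\varepsilon)]$. Its numerator is $\psi'\psi'^{\mathsf T}+O(\varepsilon)$.

Thus, with $C$ independent of $K$,
$$\|(\nu+h)G_0\|\le C,\qquad\|G_0-\psi'\psi'^{\mathsf T}\otimes D^{-1}\|\le C(K^{-1}+\varepsilon)/\nu .$$
The usual bounds on field operators, with norms taken over the soft modes, and (A.4) give
$$\|(\nu+h)^{-1/2}V\|\le2\|\tilde g/\sqrt\omega\|+\frac{\|\tilde g\|+|E_\kappa-E_{\kappa'}|}{\sqrt\nu}\le CK(\sqrt\lambda+\varepsilon)\sqrt\nu .$$
Hence $\|G_0V\|\le CK\varepsilon$. The Neumann series for $G_\kappa=(1+G_0V)^{-1}G_0$ proves (B.3). ∎

**3. Induction.** The lemma gives $\|G_\kappa\|\le5/(c^4\nu)$ at regular points. This yields (R1)–(R3) at $\kappa$, with the same $B$, as follows.

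For (R1), take $\nu=\max(\kappa,|z|)$. If $p$ is real, $D-z$ has its argument in $[-\pi/6,\pi/12]$. Hence $|D|\ge c_0(|p'|_\nu^2+h+|z|)$ with an absolute $c_0$. The allowed $\operatorname{Im}p$ changes $D$ by at most $2\sqrt c\,(|\operatorname{Re}p'|_\nu^2+|z|)$. The point is therefore regular for small $c$.

For (R3), take $\nu=\kappa$. Equation (B.1) gives $\operatorname{Re}D\ge c^4\kappa$.

For (R2), take $\nu=\kappa$. All points of the disc with $|z+Q_\kappa(p)|\ge c^4\kappa$ are regular. Integrating (B.3) over $|z|=\kappa/4$ shows that the Riesz projection lies within $1/4$ of a rank-one projection. It therefore has rank one. The maximum principle bounds $G^\perp_\kappa$.

For $\kappa\ge1$, all four properties follow from the Neumann series around the noninteracting operator, whose parameter is $O(\sqrt\lambda)$.

Suppose now that they hold for all $\kappa>\kappa_*>0$. Appendix C shows that (H) then holds there with a fixed margin. Adding a shell of width $ds$ is a perturbation of relative size $O(\sqrt{ds})$, uniformly near $\kappa_*$, by (R1) and (R2). The eigenvalue and (H) therefore extend slightly below $\kappa_*$. The lemma then extends (R1)–(R3). Consequently all four properties hold for every $\kappa>0$.

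## C Static properties of the system

In paragraphs 1–4 we assume (R1)–(R3) and (H) at all cutoffs $\ge\kappa$. Constants may now depend on $K$.

**1. Flow equations.** For $k$ on the shell and $p\in\mathcal B_\kappa$, let
$$R(y)=[L_\kappa(p-y)-E_\kappa(p)+\tilde\omega_k]^{-1},\qquad R=R(k).$$
Let $R^\perp$ be the reduced resolvent of $L_\kappa(p)$ at $E_\kappa(p)$. Both operators are $O(1/\kappa)$, for $|\operatorname{Im}y|_\kappa\le c\sqrt\kappa$.

A thin shell has relative size $O(\sqrt{ds})$, so second-order perturbation theory gives exact derivatives:
$$\partial_sE_\kappa(p)=-\langle(\psi_p,R\psi_p)\rangle,\tag{C.1}$$
$$\psi_p\to\psi_p-\int_{\rm shell}d^3k\,\tilde g_kb_k^\dagger R\psi_p+ds\,\big\langle R^\perp R\psi_p-\tfrac12(R\psi_p,R\psi_p)\psi_p\big\rangle .\tag{C.2}$$
We omitted an $o(ds)$ remainder and an $O(ds)$ component with two new phonons. Neither contributes below.

Without recoil, $R(0)\psi_p=\psi_p/\tilde\omega$ exactly. Cauchy's estimate in $y$ and (B.1) therefore give
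$$R\psi_p=\psi_p/\tilde\omega+O(\sqrt\rho/\kappa).$$
The average over $\pm k$ improves the remainder to $O(\rho/\kappa)$. Hence the $p$-dependent part of (C.1) is $O(a\rho\kappa)$ on $\mathcal B_\kappa$.

By symmetry, $E_\kappa(p)$ is even, and its quadratic part is $q_\kappa(p)=r_\perp p_\perp^2+r_zp_z^2$. Cauchy's estimate in $p$ gives
$$|\partial_sE_\kappa|\le Ca\kappa,\qquad|\partial_sq_\kappa(p)|\le Ca\rho|p|_\kappa^2,$$
$$|\partial_s[E_\kappa(p)-E_\kappa-q_\kappa(p)]|\le Ca\rho|p|_\kappa^4/\kappa .\tag{C.3}$$
Next let $d=\psi_p-\psi_0$. In (C.2), the recoil-free terms give multiples of $d$, since $R^\perp\psi_p=0$. The differences of the remainders vanish at $p=0$, so they gain a factor $|p|_\kappa/\sqrt\kappa$. Thus
$$\partial_s\|d\|^2\le Ca\big(\|d\|^2+\rho|p|_\kappa^2/\kappa\big).$$
We integrate from $\kappa=\infty$ at fixed $p$, which lies in all earlier balls. Since $a\le C\lambda$ and $\rho$ varies slowly,
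$$|E_\kappa-E_{\kappa'}|\le C\lambda\kappa',\qquad|E_\kappa(p)-E_\kappa-q_\kappa(p)|\le C\lambda\rho\frac{|p|_\kappa^4}\kappa,\qquad\|d\|^2\le C\lambda\rho .\tag{C.4}$$

**2. Approximate eigenvectors.** Let $f$ be a multiple of a normalized eigenvector. We write $f_1\approx f$, with accuracy $\eta$, if
$$\|f_1-f\|\le C\eta\|f\|,\qquad|(f,f_1-f)|\le C\eta^2\|f\|^2 .$$
Expanding the brackets gives three rules.

- Normalized vectors at distance $O(\eta)$ satisfy this relation, because $(f,f_1)=1-\frac12(f_1-f,f_1-f)$.
- If $f_1\approx f$ and $f_2\approx f$, then $(f_1,f_2)=(f,f)[1+O(\eta^2)]$.
- If $X$ is symmetric, $Xf\approx\xi f$ and $\|X\|\le C|\xi|$, then $f_1\approx f$ implies $Xf_1\approx\xi f$.

We use the notation of the lemma and assume $|p|_\nu^2\le(1+\sqrt{r_0})^2\nu$. At regular points we claim, with $\eta=\sqrt\lambda$,
$$G_\kappa(p,z)\psi'\approx\frac{\psi'}{z+q_{\kappa'}(p)},\qquad G_\kappa(0,z)\Phi_0\approx\frac{(\Phi_0,\psi')}z\,\psi' .\tag{C.5}$$
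By (C.4), we now have $\|G_0V\|\le C\sqrt\lambda$. In the Neumann series, the only correction of order $\sqrt\lambda$ contains one soft phonon, and so has zero bracket with $\psi'$. It is therefore enough to prove (C.5) for $G_0$. The first relation follows from (C.4) and the rules, since $p\in\mathcal B_{\kappa'}$ for large $K$.

For the second relation, let $N(\kappa)=\max_{|z|\le\kappa/8}\|G_\kappa^\perp(0,z)\Phi_0\|$. Property (R2) at $\kappa'$ and the Neumann series give
$$\Big\|G_\kappa(0,z)\Phi_0-\frac{(\Phi_0,\psi')}z\psi'\Big\|\le\frac{C\sqrt{\lambda|Z_{\kappa'}|}}\nu+2N(\kappa').$$
Take $\nu=\kappa$ and extract $G_\kappa^\perp$ by Cauchy's formula on $|z|=\kappa/4$. The $1/z$ term drops out. By (H), the quantity $j(\kappa)=\kappa N(\kappa)/\sqrt{|Z_\kappa|}$ then obeys
$$j(\kappa)\le C\sqrt\lambda+(6/K)\,j(K\kappa).$$
For $\kappa\ge1$ we have $j\le C\sqrt\lambda$ directly. Iteration gives, for all $\kappa$,
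$$N(\kappa)\le C\sqrt{\lambda|Z_\kappa|}/\kappa .\tag{C.6}$$
Since $(\psi',G^\perp_{\kappa'}\Phi_0)=0$, this completes the proof of (C.5).

**3. Recoil of the dressed impurity.** Define
$$\Delta(y)=R(y)\psi_p-\frac{\psi_p}{\tilde\omega_k+q_\kappa(p-y)-q_\kappa(p)} .$$
Let $|p|_\kappa\le c\sqrt\kappa/2$, and let $y$ lie within $|\cdot|_\kappa$-distance $c\sqrt\kappa/4$ of the segment $[-k,k]$. Then
$$\|\Delta\|\le C\sqrt{\lambda\rho}/\kappa,\qquad|(\psi_p,\Delta)|\le C\lambda\rho/\kappa .$$
To see this, suppose first that $|k|_\kappa\le c\sqrt\kappa/4$. Then $p-y\in\mathcal B_\kappa$, and $\psi_{p-y}$ is an exact eigenvector of $R(y)$. The bounds follow from (C.4) and the rules, with $\eta=\sqrt{\lambda\rho}$.

Otherwise $\rho\ge c'$ by (B.1), so accuracy $\sqrt\lambda$ is enough. Take $\nu=\kappa$ in (C.5). Integration over $|z|=\kappa/4$ gives $\psi_p\approx\pm\psi'$. Applying (C.5) to $R(y)$, and using (C.3) to replace $q_{\kappa'}$ by $q_\kappa$, gives the bounds.

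Now use $\Delta(0)=0$. Cauchy's estimate in $y$ gains a further factor $\sqrt\rho$, and a factor $\rho$ for the even part $\Delta_+=\frac12[\Delta(k)+\Delta(-k)]$:
$$\|\Delta(k)\|\le\frac{C\sqrt\lambda\,\rho}\kappa,\qquad\|\Delta_+\|\le\frac{C\sqrt\lambda\,\rho^{3/2}}\kappa,\qquad|(\psi_p,\Delta_+)|\le\frac{C\lambda\rho^2}\kappa .\tag{C.7}$$
These powers of $\rho$ make the errors summable. Indeed, $r(x)$ is comparable to $1/(1+x)$, so (A.4) gives
$$\int_{-\infty}^sa\rho^{3/2}ds\le C\mu(1/\kappa),\qquad\int_{-\infty}^sa\rho\,ds\le C\ln(2+\alpha\ell_\kappa).\tag{C.8}$$

**4. Mass and residue.** Put $\Omega_k=\tilde\omega_k+q_{\omega_k}(k)$. Insert (C.7) in (C.1) and extract the quadratic terms in $p$:
$$\partial_s\frac1{r_\perp}=2\Big\langle\frac{k_\perp^2}{\Omega^3}\Big\rangle+O(\lambda a\rho)=-\alpha_\kappa\gamma'(r_\perp)+O(\lambda\beta+\lambda a\rho),$$
$$\partial_sr_z=-4r_z^2\Big\langle\frac{k_z^2}{\Omega^3}\Big\rangle+O(\lambda a\rho^2)=O\big(a\min(1,\kappa)+\lambda a\rho^2\big).$$
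The first line uses the derivative of (A.5). We compare it with (6), using
$$|\gamma'(r_\perp)-\gamma'(\rho)|\le C\rho^2|r_\perp^{-1}-\rho^{-1}|,\qquad\int\alpha_\kappa\rho^2ds\le C.$$
Gronwall's inequality gives $|r_\perp^{-1}-\rho^{-1}|\le C\lambda\ln(2+\alpha\ell_\kappa)$. Hence
$$r_\perp=\rho+O(\lambda\rho^{3/2}),\qquad r_z=e^{-i\vartheta}r_0+O(\lambda).\tag{C.9}$$

Equations (C.2), (C.6) and (C.7) give
$$\partial_s\ln Z_\kappa=-\langle(R\psi_0,R\psi_0)\rangle+\frac{2\langle(R^\perp\Phi_0,\Delta_+)\rangle}{(\Phi_0,\psi_0)}=-\langle\Omega^{-2}\rangle+O(\lambda a\rho^{3/2}).\tag{C.10}$$
Likewise,
$$\partial_s\ln\|\psi_0\|^2=\kappa\int d^3k\,\delta_{\rm D}(\omega-\kappa)\Big[\Big|\frac{\tilde g^2}{\Omega^2}\Big|-\operatorname{Re}\frac{\tilde g^2}{\Omega^2}\Big]+O(\sqrt\lambda\,a\rho^{3/2}).$$
By both versions of (A.5), the integral is $O(\lambda\beta+\alpha_\kappa|\operatorname{Im}r_\perp|)$. Equations (C.8) and (C.9) then give $\|\psi_0\|=1+O(\sqrt\lambda)$.

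This bound and Eqs. (C.4), (C.9) and (C.10) improve every inequality in (H). The induction of App. B is complete.

**5. Removal of the cutoff.** Take $\vartheta=0$. Completing the square in the modes with $\omega\le\kappa$, whose total momentum and energy are $P$ and $h$, gives
$$H(p)\ge L_\kappa(p-P)+\frac h2-2\int_0^\kappa a(\kappa')\,d\kappa' .\tag{C.11}$$
Properties (R1)–(R3) and (H) imply $L_\kappa(p')\ge E_\kappa$ for all real $p'$. In $\mathcal B_\kappa$ they imply $L_\kappa(p')\ge E_\kappa(p')$. The trial state $\psi_p$ gives $E(p)\le E_\kappa(p)$. In particular, $E_\kappa\to E$.

Now fix $\delta>0$ and let $p\to0$ with $\kappa=16r_0|p|^2/c^2$. Then $L_\kappa(p-P)\ge E_\kappa(p)-C|p||P|$. For $|P|\le|p|$ this follows from $|\nabla E_\kappa|\le C|p|$, and otherwise from $L_\kappa\ge E_\kappa$.

Since $h\ge\sqrt\delta\,|P|$ and $a\to0$, Eq. (C.11) gives $E(p)=E_\kappa(p)+o(p^2)$, and likewise $E=E_\kappa+o(p^2)$. By (C.3) and (A.4), the quartic remainder is also $o(p^2)$. The inverse masses are therefore the limits of $r_\perp$ and $r_z$, and (C.9) proves (10).

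## D Derivation of contrast

**1. Flow of the contrast.** Let $\tau$ be as in (A.3), with $t=|\tau|$, and define
$$S_\kappa=(\Phi_0,e^{-\tau[L_\kappa(0)-E_\kappa]}\Phi_0)=\int\frac{dz}{2\pi i}\,e^{z\tau}(\Phi_0,G_\kappa(0,z)\Phi_0).$$
The contour consists of the two rays bounding $\Sigma$, joined by an arc.

- If $\kappa t\le1$, the arc has radius $1/t$ and passes to the right of the origin.
- If $\kappa t>1$, we use an arc of radius $\kappa/4$ to the left of the origin. The integral is then $S_\kappa-Z_\kappa$.

On the rays and on the left arc, $|e^{z\tau}|\le e^{-c'|z|t}$. Put $\nu=\max(\kappa,|z|)$ and $\nu_0=\max(\kappa,1/t)$. Every point $(0,z)$ of the contour is $\nu$-regular. So is $(-k,z+\tilde\omega_k)$, which merely adds one shell phonon.

With $f=G_\kappa(0,z)\Phi_0$, the thin-shell expansion and (C.1) give
$$\partial_s(\Phi_0,f)=\big\langle(f,G_\kappa(-k,z+\tilde\omega_k)f)-(\psi_0,R\psi_0)(f,f)\big\rangle .$$
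We evaluate the brackets with (C.5), (C.7) and the rules of App. C. By (C.3), $\tilde\omega_k+q_{K\nu}(k)=\Omega_k+O(\lambda\nu)$. By (C.10), $Z_{K\nu}/Z_{\nu_0}=1+O(\lambda\sqrt{\nu/\nu_0})$. Therefore
$$\partial_s(\Phi_0,f)=-Z_{\nu_0}\Big\langle\frac1{z\Omega(z+\Omega)}\Big\rangle+O\Big(\frac{\lambda a\kappa|Z_{\nu_0}|}{\nu^{3/2}\nu_0^{1/2}}\Big).$$
Integration along the contour gives
$$\partial_s(S_\kappa-Z_\kappa)=Z_\kappa\Big[\Big\langle\frac{e^{-\Omega\tau}}{\Omega^2}\Big\rangle+O(\lambda ae^{-c'\kappa t})\Big],\qquad\kappa t>1,$$
$$\partial_sS_\kappa=-Z_{1/t}\Big[\Big\langle\frac{1-e^{-\Omega\tau}}{\Omega^2}\Big\rangle+O(\lambda a\kappa t)\Big],\qquad\kappa t\le1 .$$
By (C.10), we may replace the prefactor $Z_\kappa$ in the first line by $Z_{1/t}$, at the cost of a smaller $c'$. By (A.4), both main terms integrate over $s$ to $O(\lambda(1+\delta t)^{-2})$. Starting from $S_\infty=Z_\infty=1$, we find for $S_0=\lim_{\kappa\to0}S_\kappa$
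$$\ln S_0=\ln Z_{1/t}+\int d^3k\,\tilde g^2\,\frac{e^{-\Omega\tau}-\mathbf 1_{\omega t\le1}}{\Omega^2}+O\Big(\frac{\lambda^2}{(1+\delta t)^2}\Big).\tag{D.1}$$

The removed interaction tends to zero in relative norm. Hence the amplitude (A.3) equals $e^{-\tau\bar E}S_0$, where $\bar E=\lim E_\kappa$. In (D.1), $\ln S_0$ is a continuous logarithm of size $O(\ln(2+t))$. Comparing $\vartheta=0$ with $\vartheta=\pi/6$ at large real $\tau e^{i\vartheta}$ therefore gives $\bar E=e^{i\vartheta}E$.

For $\vartheta=\pi/6$ and $\tau=e^{i\pi/3}t$ we thus have $S_0=e^{iEt}S(t)$. If $\delta>0$, Eq. (D.1) also shows that this converges to $Z=\lim Z_\kappa$ as $t\to\infty$.

**2. Derivation of Eq. (12).** Let $w(\Omega)=(1-e^{-\Omega\tau})/\Omega^2$. Equations (C.8), (C.10) and (D.1) give
$$\ln S_0=-\int d^3k\,\tilde g^2w(\Omega_k)+O(\lambda\mu(t)).$$
Put $\tilde\Omega^0=\tilde\omega+Q_\infty(k)$. The dilation argument of App. A, applied to the scalar integral (3), gives $\ln W=-\int d^3k\,\tilde g^2w(\tilde\Omega^0)$. With (A.5), this implies $\ln W=-\alpha\gamma(r_0)\ell+O(\lambda)$.

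On the shell, (C.9) gives $|\Omega-\tilde\Omega^0|\le C\kappa\mu(1/\kappa)$. Differentiating $w$, we obtain
$$w(\Omega)-w(\tilde\Omega^0)=\big[\Omega^{-2}-(\tilde\Omega^0)^{-2}\big]\mathbf 1_{\kappa t>1}+O\Big(\frac{\mu(1/\kappa)}{\kappa^2}\min\Big\{\kappa t,\frac1{\kappa t}\Big\}\Big).$$
The remainder integrates to $O(\lambda\mu(t))$, because $\mu(1/\kappa)\le\mu(t)+\lambda|\ln\kappa t|$. For the first term we use (A.5), its derivatives in $r$ and $r'$, and (C.9):
$$\big\langle\Omega^{-2}-(\tilde\Omega^0)^{-2}\big\rangle=\alpha_\kappa[\gamma(\rho)-\gamma(r_0)]+O\big(\lambda\beta\mu(1/\kappa)+\lambda\alpha_\kappa\rho^{3/2}\big).$$
Its integral over $s$ in the range $\kappa>1/t$ is $-\ln\mathcal K(\alpha\ell(t))+O(\lambda\mu(t))$. This proves (12), and $t\to\infty$ gives (9).

The same bound on $\Omega-\tilde\Omega^0$, inserted with (C.7) in (C.1) at $\vartheta=0$, gives $E=E_{\rm coh}+O(\lambda^2)$.

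**3. Derivation of Eq. (14).** Equations (C.10) and (D.1) give
$$\ln\frac{S_0}Z=\int d^3k\,\tilde g^2\frac{e^{-\Omega\tau}}{\Omega^2}+O\Big(\frac{\lambda^2}{(1+T)^2}\Big)+O\Big(\lambda\int_{\kappa<1/t}a\rho^{3/2}ds\Big).$$
For $\alpha>0$, $\rho\to0$ as $\delta\to0$ at fixed $\kappa/\delta$. Hence $\Omega/\tilde\omega\to1$, and the last term vanishes by (A.4).

Rescale $k_\perp=\sqrt\delta\,y_\perp$ and $k_z=\delta y_z$. The integrand is bounded by $C\lambda e^{-c'T|y|}/|y|^2$, so we may take the limit under the integral. We then undo the dilation. With $Y=y_\perp^2$, the limiting frequency is $\nu=(Y^2+Y+3y_z^2)^{1/2}$. The limiting measure $g^2d^3k/\delta^2$ has the following density in $\nu$:
$$\alpha\int_{Y>0,\;Y^2+Y<\nu^2}\frac{Y\,dY}{\sqrt{\nu^2-Y^2-Y}}=\alpha\big(\nu-\tfrac12\arctan2\nu\big).$$
This proves (14).
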